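# Localization in Coupled Vibro-Impact Chains: Exact Breathers and the Sharp Energy Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study energy localization in a two-dimensional scalar lattice of linearly coupled vibro-impact chains, finite or infinite, with elastic impacts. The single-site discrete breather is obtained in closed form for every coupling and every frequency above the phonon band. Its energy is a strictly convex function of the period, with a minimum $E_c$. This minimum is its only stability boundary, and no symmetry breaking occurs there. The main result is that, at weak coupling, $E_c$ is the localization threshold for all motions, periodic or not. In infinitely long chains every solution with energy $E<E_c$ undergoes finitely many impacts and then disperses. The largest possible number of impacts is of exact order $(E_c-E)^{-1/4}$. At $E=E_c$, the breather is the only solution that keeps impacting in both directions of time. In finite lattices the same law governs uninterrupted trains of impacts, with an upper bound that is uniform in the lattice size.

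---

A nonlinear lattice can hold energy on a few sites forever, although its linearization spreads every localized packet. The simplest motions of this kind are discrete breathers (DBs), which are periodic in time and localized in space [1]. Families of DBs often have a positive minimal energy [2], and an extremum of the energy along a family signals a change of stability [3]. These facts leave open whether a quasiperiodic, chaotic or travelling excitation can stay localized at a lower energy. For the discrete nonlinear Schrödinger equation, Weinstein established an excitation threshold for ground states and conjectured that all solutions below it disperse [4]. Dispersion results for small data, such as [5], do not reach that threshold.

Vibro-impact chains are among the few lattices whose DBs are known exactly, in conservative and forced-damped settings [6–9]. Periodic motions of impact chains have also been constructed near the uncoupled limit [10], and modal formulas are available for finite systems with one contact [11]. For two coupled impactors, the loss of localization has been described by averaging [12]. Grinberg and Gendelman [13] considered a two-dimensional array of such chains. They approximated its DBs and multibreathers by truncated Fourier series and computed the Floquet multipliers numerically. For two chains they found a multiplier crossing $+1$, interpreted it as a symmetry-breaking pitchfork, and left its validation open.

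This Letter first solves the single-site problem of [13] exactly, for any coupling (Theorem 1). It then shows that, at weak coupling, the energy at the stability boundary is the least energy at which any motion can stay localized (Theorem 2). This is the analogue of Weinstein's conjecture for the present model. We also determine how long localization can last just below the threshold. The stability analysis uses the discrete action, as in the theory of Hill's formula [14]. Excluding subthreshold localization by a monotone virial quantity, and then classifying the threshold solutions, follows the strategy used for dispersive equations in [15,16]. The impacts are counted by a discrete form of the test function method [17]. The virial quantity for the impact lattice and its sharp inequality are, to our knowledge, new.

The lattice consists of $M+1$ chains of $N+1$ unit masses with periodic boundary conditions. We allow $1\le N,M\le\infty$, where an infinite value means that the index runs over $\mathbb Z$. Sites are denoted by $s=(n,m)$, and displacements and velocities belong to $\ell^2$, with inner product $(\cdot,\cdot)$. The energy is

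$$
E=\tfrac12\|\dot u\|^2+\tfrac12(u,Ku),\qquad |u_s|\le1, \tag{1}
$$

$$
(Ku)_{n,m}=\gamma_1u_{n,m}+\gamma_2(2u_{n,m}-u_{n+1,m}-u_{n-1,m})+\gamma_3(2u_{n,m}-u_{n,m+1}-u_{n,m-1}),
$$

with $\gamma_1,\gamma_2,\gamma_3>0$. Between impacts $\ddot u+Ku=0$. When $u_s=\pm1$, the velocity $\dot u_s$ changes sign and the other velocities are unchanged. A tangential contact is counted as an impact.

In the Fourier representation, $\nu=\sqrt K$ is multiplication by the phonon frequency

$$
\nu(\theta)=\left[\gamma_1+4\gamma_2\sin^2(\theta_1/2)+4\gamma_3\sin^2(\theta_2/2)\right]^{1/2}. \tag{2}
$$

Its least and greatest values are $\nu_-$ and $\nu_+$. Let $e_s$ be the unit vector at site $s$, and let $\Pi$ project onto $e_0^\perp$. We write $\langle f\rangle$ for the average over the wave numbers, so that $\langle f(\nu)\rangle=(e_0,f(\nu)e_0)$.

We begin with the DB of frequency $\omega>\nu_+$. Its quarter period $h=\pi/2\omega$ lies in $(0,h_*)$, where $h_*=\pi/2\nu_+$. Put

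$$
u(t)=p\,\frac{\sin\nu t}{\nu\cos\nu h}\,e_0\quad(|t|\le h),\qquad u(t+2h)=-u(t), \tag{3}
$$

$$
p=\frac1{A(h)},\qquad A(h)=\Big\langle\frac{\tan\nu h}{\nu}\Big\rangle .
$$

Then $u_0(h)=1$ and $\dot u(h\mp)=\pm pe_0$, so the impact law holds. Moreover $\dot u_0\ge p$ for $|t|<h$.

No other particle reaches a barrier. For $0<t\le h$, the multiplier $f=p\sin(\nu t)/(\nu\cos\nu h)$ is at least $2pt/\pi$. For $s\ne0$ we have $\langle\cos(\theta\cdot s)\rangle=0$, and hence

$$
|u_s(t)|=\big|\big\langle(f-2pt/\pi)\cos(\theta\cdot s)\big\rangle\big|\le u_0(t)-2pt/\pi .
$$

Thus $\sup_{s\ne0,\,t}|u_s(t)|<1$, and (3) is an exact solution.

It is the only solution of period $4h$ in which particle $0$ alone impacts, once at each barrier per period. The argument adapts that of [9] for one chain. The unique $4h$-periodic response to a unit impulse is

$$
g(t)=\frac{\cos\nu(t-2h)}{2\nu\sin2\nu h},\qquad 0\le t\le4h .
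$$

A solution with impacts at times $0$ and $\tau\in(0,4h)$ is therefore $2[-p_1g(t)+p_2g(t-\tau)]e_0$, with $p_1,p_2$ not both zero. At an elastic impact the two one-sided velocities sum to zero. This gives

$$
\big\langle\sin\nu(\tau-2h)/\sin2\nu h\big\rangle=0 .
$$

Since $\nu|\tau-2h|<2\nu h<\pi$, it follows that $\tau=2h$. The condition $u_0(0)+u_0(2h)=0$ then reads $(p_2-p_1)\langle\nu^{-1}\cot\nu h\rangle=0$. Hence $p_1=p_2$, and we recover (3) up to a time shift.

The energy of the DB is

$$
E(h)=\tfrac12p^2\langle\sec^2\nu h\rangle=\frac{A'}{2A^2}=-\tfrac12p'(h). \tag{4}
$$

The odd function $A$ maps the upper half-plane into itself, because $\tan$ does. The same is then true of $-p=-1/A$. Such a function has a Nevanlinna representation with a positive measure, which vanishes on real intervals where the function is real and analytic [18]. On $(-h_*,h_*)$ the only singularity of $p$ is the pole $1/h$. Therefore

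$$
p(h)=\frac1h-\alpha h-\int_{[h_*,\infty)}\frac{2h\,d\mu(x)}{x^2-h^2},\qquad \alpha\ge0,\quad\mu\ge0 .
$$

Expansion in powers of $h$ gives

$$
2E(h)=h^{-2}+\sum_{l\ge0}c_lh^{2l},\qquad c_l\ge0. \tag{5}
$$

So $E''>0$, and $E\to\infty$ as $h\to0$.

Near $h_*$ the energy increases. In a finite lattice,

$$
A=\frac{A_{-1}}{h_*-h}+A_0+O(h_*-h),
$$

where $A_{-1}>0$ comes from the highest modes and $A_0>0$ from the others. Hence $E'\to A_0/A_{-1}^2>0$. In an infinite lattice $\langle(\nu_+-\nu)^{-2}\rangle=\infty$, so $A'\to\infty$. Let $m_\beta$ be the fraction of wave numbers with $\nu>\nu_+-\beta$. Splitting the average there gives $A\le C_\beta+\nu_-^{-1}(m_\beta A')^{1/2}$. Since $m_\beta\to0$ as $\beta\to0$, we obtain $E\to\infty$.

In both cases $E$ has exactly one critical point $h_c$ in $(0,h_*)$. We put $E_c=E(h_c)$ and $\omega_c=\pi/2h_c$, and call this solution the *critical DB*.

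To study other motions, we describe a general flight between successive impacts of particle $0$. Let these occur at times $t_k$ and $t_{k+1}=t_k+2h$, at barriers $\sigma_k,\sigma_{k+1}\in\{\pm1\}$. Set $x_k=\sigma_ku(t_k)$ and $q_k^\pm=\sigma_k\dot u(t_k\pm)$, and define

$$
X=\frac{x_{k+1}+x_k}2,\quad Y=\frac{x_{k+1}-x_k}2,\quad P=\frac{q_{k+1}^--q_k^+}2,\quad R=\frac{q_{k+1}^-+q_k^+}2 .
$$

Then $X\in e_0+e_0^\perp$, $Y\in e_0^\perp$ and $(e_0,P)\ge0$. These quantities carry the index $k$ when several flights are compared.

Choose an integer $j$, odd if the two barriers differ and even otherwise, and put $\chi=j\pi/2-\nu h$. The vector $z=\nu u+i\dot u$ satisfies $\dot z=-i\nu z$ and $\|z\|^2=2E$. Hence

$$
\nu x_{k+1}+iq_{k+1}^-=\exp(2i\chi)\,(\nu x_k+iq_k^+).
$$

Write the two end states as $\exp(\pm i\chi)(v+iy)$ with real $v,y$. This yields

$$
\nu X=\cos\chi\,v,\quad P=\sin\chi\,v,\quad \nu Y=-\sin\chi\,y,\quad R=\cos\chi\,y,\quad 2E=\|v\|^2+\|y\|^2. \tag{6}
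$$

The velocities of the other particles are continuous at $t_k$, which means that

$$
\Pi(P_k+P_{k-1})=\Pi(R_k-R_{k-1}). \tag{7}
$$

For $j=1$ we introduce the action

$$
S(h,X)=\tfrac12(X,\nu\cot(\nu h)X),\qquad X\in e_0+e_0^\perp .
$$

Then $\Pi P=S_X$ and $\tfrac12\|v\|^2=-S_h$. For $h<h_*$ we also have

$$
R=-\nu\tan(\nu h)Y,\qquad E=-S_h+\tfrac12\|\nu\sec(\nu h)Y\|^2. \tag{8}
$$

The DB corresponds to $X(h)=p\,\nu^{-1}\tan(\nu h)e_0$ and $Y=0$, where $S_X=0$. Let $w=X'(h)\in e_0^\perp$. Differentiating $S_X=0$ and $E=-S_h$ along the family gives

$$
S_{XX}w+S_{Xh}=0,\qquad S_{hh}+(S_{Xh},w)=-E'(h). \tag{9}
$$

Here $S_{XX}=\Pi\nu\cot(\nu h)\Pi$ is positive definite on $e_0^\perp$, and $S_{hh}=(X,\nu^3\cot(\nu h)\csc^2(\nu h)X)>0$.

We now linearize the impact map at fixed energy. Put $\xi_k=x_k-X(h)$ and $\Xi_k=(\xi_k+\xi_{k+1})/2$. By (8), the half-duration of flight $k$ changes by $-(S_{Xh},\Xi_k)/S_{hh}$. Equation (7) becomes

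$$
B(\Xi_k+\Xi_{k-1})+G(Y_k-Y_{k-1})=0, \tag{10}
$$

$$
B=S_{XX}-\frac{S_{Xh}\otimes S_{Xh}}{S_{hh}},\qquad G=\Pi\nu\tan(\nu h)\Pi .
$$

The operator $G$ is positive definite on $e_0^\perp$, and so is $B+G$. Indeed, with $J=\nu/(\sin\nu h\cos\nu h)$ one has $S_{Xh}=-p\,\Pi Je_0$ and $S_{hh}=p^2(e_0,Je_0)$. For $\xi\perp e_0$ this gives

$$
(\xi,(B+G)\xi)=\min_{t\in\mathbb R}\big(\xi-te_0,\,J(\xi-te_0)\big)\ge\|\xi\|^2\min J .
$$

Since $\partial(\Pi q_k^+)/\partial x_{k+1}=-(B+G)/2$, the pair $(x_k,x_{k+1})$ provides local coordinates for the impact map.

By (9), $B$ coincides with $S_{XX}$ on the $S_{XX}$-orthogonal complement of $w$, and

$$
Bw=-\frac{E'(h)}{S_{hh}}\,S_{XX}w .
$$

So $B$ is positive definite for $h<h_c$. It is nonnegative with kernel $\mathbb Rw$ at $h=h_c$, and has exactly one negative direction for $h>h_c$.

Multiplying (10) by $\Xi_k-\Xi_{k-1}=Y_k+Y_{k-1}$ shows that

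$$
I_k=(\Xi_k,B\Xi_k)+(Y_k,GY_k) \tag{11}
$$

is conserved. For $h<h_c$ this bounds every solution of (10). In general, each spectral value $\beta>-1$ of the self-adjoint operator $G^{-1/2}BG^{-1/2}$ gives two half-period multipliers $\lambda$, determined by

$$
\beta(\lambda+1)^2+(\lambda-1)^2=0 .
$$

They lie on the unit circle if $\beta\ge0$, and form a positive reciprocal pair if $\beta<0$. The Floquet multipliers are the values $\lambda^2$, together with the trivial pair at $+1$. We have proved the following.

**Theorem 1.** *For every lattice size and all $\gamma_1,\gamma_2,\gamma_3>0$, the DB (3) exists for each $\omega>\nu_+$. It is the only single-site solution of that frequency with one impact at each barrier per period. Its energy is strictly convex in the period and has a unique minimum $E_c$, at $\omega_c>\nu_+$. The DB is linearly stable for $\omega>\omega_c$. For $\nu_+<\omega<\omega_c$ it has exactly one Floquet multiplier outside the unit circle, and this multiplier is real and positive.*

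This answers the question of [13] in the negative for frequencies above the band. The crossing at $+1$ is a fold in energy. Its eigenvector $w$ is tangent to the DB family and shares all its symmetries, and no asymmetric DB branches off. The theorem also excludes, in this frequency range, the Neimark–Sacker instability reported numerically for the conservative single-site DB in [13]. It says nothing against such instabilities of multibreathers.

We turn to arbitrary motions. Let

$$
\Delta=\nu_+-\nu_-,\qquad \kappa=(\gamma_2+\gamma_3)/\gamma_1 .
$$

The time $1/\Delta$ is the linear dispersal time, and at weak coupling it spans many oscillations. A *train* is a sequence of successive impacts, by any particles, each following the previous one within time $1/\Delta$. This notion is needed in finite lattices, where dispersed energy can return.

**Theorem 2.** *There are absolute constants $\kappa_0,C_0>0$ such that the following holds for $\kappa<\kappa_0$ and all $N,M$. Every initial state with energy $E\le E_c$ generates a unique global solution, and:*

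*(a) If $E<E_c$, no train has more than $C_0\,[\kappa(E_c-E)/\gamma_1]^{-1/4}$ impacts.*

*(b) For each lattice there is $c_1>0$ such that, whenever $E_c-E>0$ is small enough, some solution of energy $E$ has a train of at least $c_1(E_c-E)^{-1/4}$ impacts.*

*(c) If $E=E_c$ and a train is infinite in one direction of time, the solution converges in that direction, in $\ell^2$, to the orbit of the critical DB at some site. Only the critical DB has a train that is infinite in both directions.*

*(d) Let $N=\infty$ and $\gamma_3\le\Lambda\gamma_2$, and let $\kappa$ be below a positive constant depending only on $\Lambda$. Then all impacts of a solution with $E\le E_c$ form one train. In particular, if $E<E_c$, part (a) bounds the total number of impacts, and $\sup_s|u_s(t)|\to0$ as $t\to\pm\infty$.*

By (5), DBs exist at every energy $E\ge E_c$, so the threshold is sharp. In Steps 1–6 of the proof, the constants $c,C$ and those implied by $O(\cdot)$ are absolute.

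*Step 1: the critical DB at weak coupling.* Rescale time so that $\langle\nu\rangle=1$, and write

$$
\nu=1+\epsilon\zeta,\qquad\langle\zeta\rangle=0,\qquad\langle\zeta^2\rangle=1,\qquad d=(\pi\epsilon/2)^{1/2}.
$$

The range of $\nu^2$ is at most $4(\gamma_2+\gamma_3)$, and its variance is at least $2(\gamma_2^2+\gamma_3^2)$. Hence $2\epsilon\le\Delta\le4(\nu_+/\nu_-)\epsilon$. For small $\kappa$ it follows that $|\zeta|\le5$ and that $\epsilon$ is comparable to $\kappa$.

Consider a flight with $\chi=O(d)$ and $X=e_0+db$, where $b\perp e_0$ and $b=O(1)$. By (6), $v=\nu\sec\chi\,X$ and $P=\nu\tan\chi\,X$. We have $\nu^2\sec^2\chi=1+2\epsilon\zeta+\chi^2+O(d^4)$ and $\nu\tan\chi=\chi+O(d^3)$. Therefore

$$
\|v\|^2=1+d^2\|b\|^2+\langle\chi^2\rangle+O(d^3),\qquad P=\chi X+O(d^3). \tag{12}
$$

For $j=1$ and $h=\pi/2-da$ we have $\chi=da-d^2\zeta+O(d^3)$. All these estimates remain valid for bounded complex $a$ and $b$, with the inner product extended bilinearly. By Cauchy's estimates they may be differentiated in $a$ and $b$.

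On the DB family, for $|a-1|\le\frac12$,

$$
X=\frac{\nu^{-1}\cot\chi}{\langle\nu^{-1}\cot\chi\rangle}\,e_0=e_0+\frac da\,\zeta e_0+O(d^2).
$$

Thus $2E=1+d^2(a^2+a^{-2})+O(d^3)$. The unique critical point consequently satisfies

$$
a_c=1+O(d),\quad b_c=\zeta e_0+O(d),\quad w=\zeta e_0+O(d),\quad 2E_c=1+2d^2+O(d^3). \tag{13}
$$

From now on $w$, $X_c$ and $\chi_c$ refer to the critical DB, and $\eta=E_c-E\ge0$.

*Step 2: a train involves one particle.* Suppose that $u_s=\sigma=\pm1$ at some instant. Then $\sigma\operatorname{Re}z_s=1+O(\epsilon)$, while $\|z\|^2\le1+O(\epsilon)$ by (13). Hence $\eta=O(\epsilon)$ and

$$
z=\sigma e_s+O(d). \tag{14}
$$

Measure $t$ from this instant. For $0\le t\le1$, the linear motion has $u=\sigma\cos t\,e_s+O(d)$ and $\ddot u=-\sigma\cos t\,e_s+O(d)$. The particle is accelerated away from the barrier, and no further contact occurs in this interval. Sticking, simultaneous impacts and accumulation of impacts are thus excluded. Concatenating flights, forward and backward in time, gives a unique global solution.

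If the next impact occurs at site $s'$ after time $t$, then (14) at both ends gives

$$
|(e_{s'},\exp(-i\nu t)e_s)|\ge1-O(d). \tag{15}
$$

For $t\le1/\Delta$ we have $\|(\exp(-i\nu t)-\exp(-it))e_s\|\le\epsilon t\le\frac12$. So (15) forces $s'=s$. We take the site of the train to be $0$.

*Step 3: the flights of a train.* Choose $j$ of the required parity so that $\delta=j\pi/2-h$ lies in $[-\pi/2,\pi/2]$. Then $\chi=\delta-\epsilon h\zeta$. Since $|\epsilon h\zeta|\le h\Delta\le\frac12$, we have $|\chi|\le(\pi+1)/2$, and so $\sin^2\chi\ge c\chi^2$.

The barrier condition is $1=(e_0,X)=(\nu^{-1}\cos\chi\,e_0,v)$, and $\|v\|^2\le1+O(\epsilon)$. The Cauchy–Schwarz inequality gives $\langle\cos^2\chi\rangle\ge1-O(\epsilon)$. Therefore

$$
\delta^2+\epsilon^2h^2=\langle\chi^2\rangle=O(d^2).
$$

Thus $\chi=O(d)$ uniformly over the band. Since $2h\ge1$, we have $j\ge1$.

Write $\delta=da$ and $X=e_0+db$, where $b=O(1)$ by (14). From (6), (12) and (13),

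$$
a^2+\|b\|^2\le2+O(d),\qquad\|y\|=O(d),\qquad\eta\le2d^2. \tag{16}
$$

Finally, $0\le(e_0,P)=da+O(d^2)$, so $a\ge-O(d)$.

*Step 4: the virial inequality.* Define

$$
V_k=-(w,q_k^+)=-(w,q_k^-).
$$

The two expressions agree because $w\perp e_0$. Over one flight, $V_{k+1}-V_k=2F$, where $F=-(w,P)$. Insert (12) and (13), and use $(w,e_0)=0$ and $\epsilon h=d^2(j+O(d))$. This gives

$$
F/d^2=j\,(1+O(d))-a\,(\zeta e_0,b). \tag{17}
$$

By (16), $|a(\zeta e_0,b)|\le1+O(d)$. Hence $F\ge d^2/2$ whenever $j\ge2$.

For $j=1$ the leading terms can cancel, and we need the exact identities (9). Regard $F=-(w,S_X)$ and $\varrho=(-S_h-E_c)/d^2$ as functions of $(a,b)$, and put

$$
\Psi=F/d^2+\varrho+\tfrac12\varrho^2 .
$$

At the critical DB, $F=\varrho=0$. Moreover, (9) with $E'(h_c)=0$ says precisely that the gradient of $S_h+(w,S_X)$ vanishes there. Thus

$$
\Psi(a_c,b_c)=0,\qquad\nabla\Psi(a_c,b_c)=0, \tag{18}
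$$

with no error terms.

On the other hand, (12) and (13) give $\varrho=\frac12(a^2+\|b\|^2)-1+O(d)$. Together with (17), this shows that $\Psi=\Psi_0+O(d)$ in $C^2$ on bounded sets, where

$$
\Psi_0=\tfrac12\|b-a\zeta e_0\|^2+\tfrac18\big(a^2+\|b\|^2-2\big)^2 .
$$

By Step 3, all flights with $j=1$ lie in the set

$$
\mathcal U=\{a\ge-\tfrac12,\ a^2+\|b\|^2\le3\}.
$$

Write $b=b_1\zeta e_0+b_\perp$ with $b_\perp\perp\zeta e_0$. Then $\Psi_0$ depends only on $a$, $b_1$ and $\|b_\perp\|$. Its only zero in $\mathcal U$ is $(1,\zeta e_0)$, and its quadratic part there is

$$
(a-1)^2+(b_1-1)^2+\tfrac12\|b_\perp\|^2 .
$$

For small $d$, the Hessian of $\Psi$ is therefore uniformly positive in a fixed ball about this zero, and the ball contains $(a_c,b_c)$. On the rest of $\mathcal U$, compactness in the three real variables gives $\Psi\ge c$. Taylor's formula and (18) now yield

$$
\Psi\ge c\big[(a-a_c)^2+\|b-b_c\|^2\big]\quad\text{on }\mathcal U .
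$$

For an actual flight, $\varrho=-(\eta+\frac12\|y\|^2)/d^2$, and this lies in $[-\frac32,0]$. Hence $-\varrho-\frac12\varrho^2\ge|\varrho|/4$. Define $D_k\ge0$ by

$$
D_k^2=\begin{cases}(h_k-h_c)^2+\|X_k-X_c\|^2+\|y_k\|^2,& j=1,\\ d^2,& j\ge2.\end{cases}
$$

Then $D_k=O(d)$. Combining the two cases, we obtain for every flight of every train

$$
V_{k+1}-V_k\ge c\,(\eta+D_k^2). \tag{19}
$$

*Step 5: proof of (a).* The sequence $V_k$ is, up to quadratic terms, the discrete derivative of

$$
Q_k=(\nu\cot\chi_c\,w,\;x_k-X_c).
$$

Indeed, (6) gives $Q_{k+1}-Q_k=-2(w,\cot\chi_c\sin\chi\,y)$ and $V_k+V_{k+1}=-2(w,\cos\chi\,y)$. Thus

$$
Q_{k+1}-Q_k=V_k+V_{k+1}+r_k,\qquad r_k=2\Big(w,\frac{\sin(\chi_c-\chi)}{\sin\chi_c}\,y\Big).
$$

We have $\sin\chi_c=d(1+O(d))$. Also $\chi_c-\chi$ equals $\nu(h_k-h_c)$ if $j=1$, and is $O(d)$ otherwise. Using $x_k=X_k-Y_k$ as well, we find

$$
|r_k|\le CD_k^2/d,\qquad|Q_k|\le CD_k/d .
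$$

Subtract consecutive identities and apply (19):

$$
Q_{k+1}-2Q_k+Q_{k-1}\ge c(\eta+D_k^2)+r_k-r_{k-1}. \tag{20}
$$

Let the train contain impacts $0,\dots,L+1$, with $L\ge2$. Put $\varphi_k=[k(L-k)/L^2]^4$ for $0\le k\le L$, and $\varphi_k=0$ otherwise. Then $\sum\varphi_k\ge cL$ and

$$
|\varphi_{k+1}-\varphi_k|\le C\big(\varphi_k^{3/4}L^{-1}+L^{-4}\big),\qquad|\varphi_{k+1}-2\varphi_k+\varphi_{k-1}|\le C\big(\varphi_k^{1/2}L^{-2}+L^{-4}\big).
$$

Multiply (20) by $\varphi_k$ and sum by parts. Since $D_k=O(d)$,

$$
\sum_{k=0}^L\varphi_k(\eta+D_k^2)\le C\sum_{k=0}^L\Big[\frac{(\varphi_kD_k^2)^{1/2}}{L^2d}+\frac{(\varphi_kD_k^2)^{3/4}}{L\,d^{1/2}}+\frac1{L^4}\Big].
$$

By Young's inequality, the right side is at most $\sum\varphi_kD_k^2+C/(L^3d^2)$. Hence $\eta L\le C/(L^3d^2)$, that is,

$$
L\le C(\epsilon\eta)^{-1/4}.
$$

Since $\eta=O(\epsilon)$ whenever an impact occurs, enlarging $C$ covers the two extra impacts and all shorter trains. Restoring the units proves (a).

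*Step 6: proof of (c).* The sequence $V_k$ is bounded by $\|w\|\sqrt{2E}$. Along an infinite train, (19) therefore gives $\sum D_k^2<\infty$. Eventually $j=1$, and $(h_k,X_k,y_k)\to(h_c,X_c,0)$. By (6), the flights converge in $\ell^2$ to the flight of the critical DB. In particular $V_k\to0$, because the impact velocity of the DB is parallel to $e_0$.

If the train is infinite in both directions, the nondecreasing sequence $V_k$ tends to zero at both ends. It vanishes identically, so all $D_k$ vanish and the solution is the critical DB.

*Step 7: proof of (d).* We show that (15) is impossible for $t>1/\Delta$. If $s$ and $s'$ have different indices $n$, reflection along the chains produces a second site with the same amplitude. That amplitude is then at most $1/\sqrt2$.

If the indices $n$ agree, the amplitude is at most

$$
\max_{\theta_2}\Big|\frac1\pi\int_0^\pi\exp(-i\nu t)\,d\theta_1\Big| .
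$$

For fixed $\theta_2$, the frequency increases over an interval of length $\ell\ge2\gamma_2/\nu_+$, with slope at most $\gamma_2/\nu_-$. Its probability density on that interval is thus at least $2\nu_-/(\pi\nu_+\ell)\ge1/(2\ell)$. Separating this uniform part bounds the modulus by

$$
\frac12+\frac12\,\frac{|\sin(\ell t/2)|}{\ell t/2}.
$$

Since $\Delta\le2(\gamma_2+\gamma_3)/\nu_-$, we have $\ell t>\ell/\Delta\ge1/(2+2\Lambda)$. The amplitude is therefore at most $1-c(\Lambda)$, which contradicts (15) for small $\kappa$. So all impacts form one train.

If $E<E_c$, the motion is linear outside a bounded time interval. For finitely supported data, a linear solution tends to zero uniformly in $s$. This follows from van der Corput's lemma in $\theta_1$ [19], since $\partial^2\nu/\partial\theta_1^2$ has finitely many zeros, and from dominated convergence in $\theta_2$. Density and energy conservation extend the conclusion to all data in $\ell^2$.

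*Step 8: proof of (b).* Constants may now depend on the lattice. Put $\xi_k=x_k-X_c$. Since $S_{hh}>0$, equation (8) with $E=E_c-\eta$ determines $h_k$ smoothly from small $\xi_k$, $\xi_{k+1}$ and $\eta$. The impact condition (7) takes the form

$$
B(\Xi_k+\Xi_{k-1})+G(Y_k-Y_{k-1})=f_k,
$$

$$
\|f_k\|\le C\big(\eta+\|\xi_{k-1}\|^2+\|\xi_k\|^2+\|\xi_{k+1}\|^2\big),
$$

with $B$ and $G$ evaluated at $h_c$. Because $B+G$ is invertible, the implicit function theorem determines $\xi_{k+1}$, with $\|\xi_{k+1}\|\le C(\eta+\|\xi_k\|+\|\xi_{k-1}\|)$.

Start from $\xi_0=\xi_1=0$, and suppose that $\|\xi_l\|\le\sqrt\eta$ for all $l\le k$. Then $\|f_l\|\le C\eta$ for $l\le k$. At $h_c$ we have $B\ge0$, so (11) gives $\|Y_l\|\le C\sqrt{I_l}$ and

$$
I_l-I_{l-1}=(f_l,Y_l+Y_{l-1})\le C\eta\big(\sqrt{I_l}+\sqrt{I_{l-1}}\big).
$$

It follows that $\|Y_l\|\le Cl\eta$ and $\|\xi_{k+1}\|\le Ck^2\eta$. The induction thus continues as long as $k\le c\eta^{-1/4}$.

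Each of these flights is $O(\sqrt\eta)$-close to the critical DB. In the DB, particle $0$ crosses the gap with speed at least $p$, and the other particles stay a fixed distance from the barriers. For small $\eta$ the constructed flights are therefore admissible, and particle $0$ reverses direction at each junction. Equation (7) and the equality of the energies show that it keeps its speed. The flights form a true solution, and they constitute a train because $2h_c<1/\Delta$. This completes the proof. $\square$

In the original units, and for $N,M\ge2$, (13) gives

$$
E_c=\frac{\gamma_1}2+\gamma_2+\gamma_3+\frac{\pi}{2\sqrt2}\sqrt{\gamma_2^2+\gamma_3^2}+O(\gamma_1\kappa^{3/2}). \tag{21}
$$

By comparison, the least energy that brings a particle to a barrier is

$$
\frac1{2\langle\nu^{-2}\rangle}=\frac{\gamma_1}2+\gamma_2+\gamma_3+O(\gamma_1\kappa^2).
$$

The square-root term in (21) is thus the leading-order width of an energy window in which impacts occur but cannot sustain localization. Under the hypotheses of (d), the critical DB is also strongly unstable: every perturbation that lowers its energy, however small, leads to complete dispersion.

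To conclude, the single-site DB of coupled vibro-impact chains has a closed form and exactly one stability boundary, located at its energy minimum. At weak coupling, this energy separates the regime in which every motion of the infinite lattice disperses from the regime in which permanent localization is possible. Below it, the longest train of impacts grows as $(E_c-E)^{-1/4}$.

Two questions remain. The first is the range of Theorem 2. We have not computed $\kappa_0$, and we do not claim that it covers the parameter values simulated in [13]. At stronger coupling the impacts may pass from one site to another, and (19) would have to be replaced. The second is the dynamics above $E_c$, including the nonlinear stability of the DB and the stability of multibreathers, which are not treated here.
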